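\documentclass[12pt,a4paper,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}

\title{A short proof of absorption for Stochastic Sandpiles and Activated Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sidoravicius and Teixeira showed by a multi-scale analysis that Activated Random Walks and the
Stochastic Sandpile Model on $\Z^d$ fixate at low density, and that a site changes its state more
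than $l$ times with probability at most $C\exp\{-c\log^2 l\}$. We give a short and elementary proof
of this theorem, with the better bound $C\exp\{-c\sqrt l\}$. The main observation is that activity
increases stochastically if each site decides once and for all whether it can hold a particle. The
resulting model of random walks among traps is handled by a Peierls estimate.
\end{abstract}

\maketitle

\noindent Mathematics Subject Classification 60K35, 82C22, 82C26

\section{Introduction}

Activated Random Walks (ARW) and the Stochastic Sandpile Model (SSM) are two of the standard
stochastic models of self-organized criticality, a notion that goes back to \cite{BTW}. In the ARW,
particles walk at random, fall asleep when they are alone and wake up when they are visited. In the
SSM, a site that has collected $\kappa$ particles scatters them among its neighbors. In both models a
particle may come to rest and be set in motion again any number of times, and this is what makes the
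activity hard to bound.

\medskip

{\bf Finite and infinite systems -} On a finite box one lets particles disappear at the boundary, and
asks how many of them the box retains. On $\Z^d$ particles are conserved, and one asks whether every
site eventually stops changing, in which case the system is said to \emph{fixate}. Fixation fails at
high density, see \cite{RS,Sh}. That it holds at low density was proved for $d=1$ by Rolla and
Sidoravicius \cite{RS}, and for every $d$ by Sidoravicius and Teixeira \cite{SiT}. The main theorem of
\cite{SiT} is quantitative: it bounds the probability of more than $l$ changes at the origin by
$C\exp\{-c\log^2 l\}$. Its proof combines renormalization, sprinkling, soft local times and heat
kernel estimates.

Shorter proofs of fixation were later found by Stauffer and Taggi \cite{StT} for the ARW, and by
Campailla, Forien and Taggi \cite{CFT} for the SSM with $\kappa=2$. They use a zero-one law to show
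that a system which stays active must leave behind a definite density of particles, and they give no
tail estimate. For the ARW on $\Z$ with Bernoulli initial conditions, Johnson and Richey \cite{JR}
used layer percolation to show that the tail of the activity at a site is
$\exp\{-\Theta(\sqrt l)\}$ at every subcritical density. For $d\geq2$ we know of no proof of the tail
estimate other than that of \cite{SiT}.

\medskip

{\bf Main results -} We give a short proof of the whole theorem. For both models, in every dimension
and for every value of the parameters, we show that at low density
\begin{equation}
  \P[\text{the origin changes its state more than $l$ times}]\leq C\exp\{-c\sqrt l\},
\end{equation}
see Theorem~\ref{t:main}. The estimates stated in \cite{SiT} for the time of absorption and for the
number of particles that leave a box follow as well, again with stretched exponential bounds, see
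Theorem~\ref{t:further}. Our range of densities is explicit, but we do not try to optimize it. For
fixation alone, \cite{StT} and \cite{CFT} give better ranges.

\medskip

{\bf Freezing and counting -} In the ARW, each site tosses a new coin after every departure, to decide
whether it is now able to hold a particle. Our key step, the Freezing Lemma~\ref{l:freeze}, says that
the activity can only increase in law if each site keeps its first coin forever. In the frozen model
nobody is ever woken up: each particle walks until it finds a vacant trap. The number of new sites
that it sees on the way is at most geometric, independently of what the other particles do, and a
single first moment computation shows that the visited sites form small clusters. The SSM fits the same
scheme when it is observed on the even sites only, with back-and-forth moves in the role of sleep.

Several ingredients come from earlier work. The proof of the Freezing Lemma compares the weak and the
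strong stabilization of one site, a device due to \cite{StT}. Proving a stochastic domination by
replacing one column of variables at a time is in the spirit of \cite{MPR}. Shellef \cite{Sh} counted
lattice animals to prove fixation when the sleep rate is infinite, and our tour around a spanning tree
is a standard tool for greedy lattice animals, see \cite{CGGK}. Splitting the topplings of the SSM into
single moves is an idea of \cite{RS}, and a local back-and-forth move is used in \cite{CFT} to give
particles a chance to rest. We have not found in the literature the Freezing Lemma, or the upper bound
on the SSM by an ARW on the even sites.

\medskip

{\bf Organization -} Section~\ref{s:notation} contains the definitions and the statements. The frozen
model is studied in Section~\ref{s:traps}, and the Freezing Lemma is proved in
Section~\ref{s:freezing}. In Section~\ref{s:absorption} we deduce the theorems for the ARW, and
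Section~\ref{s:ssm} supplies the one additional step needed for the SSM.

\section{Notation}
\label{s:notation}

We write $|x|$ for the $\ell^1$-norm on $\Z^d$, $d\geq1$, and $\N=\{0,1,\dots\}$.

In the ARW with sleep rate $\lambda\in(0,\infty)$, active particles perform independent simple random
walks with jump rate one. An active particle that is alone on its site falls asleep at rate $\lambda$,
and then stays put until another particle arrives and makes it active again. All particles are active
at time zero. A site is \emph{unstable} if it holds an active particle.

In the SSM with threshold $\kappa\geq2$, a site is \emph{unstable} if it holds at least $\kappa$
particles. An unstable site \emph{topples} at rate one, sending $\kappa$ particles to independent and
uniformly chosen neighbors.

For either model, $\P_\zeta$ is the law of the process started from independent Poisson$(\zeta)$
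numbers of particles on all sites. For finite $B\subset\Z^d$, we write $\P_{\zeta,B}$ if the sites
outside $B$ start empty. The infinite system is the local limit of the finite ones: if the event $E$
depends on a bounded region of space-time, then
\begin{equation}
  \label{e:limit}
  \P_\zeta[E]=\lim_{M\to\infty}\P_{\zeta,\{|x|\leq M\}}[E].
\end{equation}
For the ARW this is equation (1) of \cite{RS}. For the SSM, whose rates are bounded and of finite
range, it follows from the usual graphical construction. This is the only fact about the two models
that we quote.

Let
\begin{equation}
  \label{e:constants}
  p=\begin{cases}\lambda/(1+\lambda)&\text{for the ARW,}\\ (2d)^{1-\kappa}&\text{for the SSM,}\end{cases}
  \qquad\quad \theta=\frac p{10},\qquad\quad \rho=\frac18\Big(\frac p{21}\Big)^d .
\end{equation}
The letters $c$ and $C$ stand for positive constants that depend only on $d$ and on $\lambda$ or
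$\kappa$, and whose values may vary. Let $R$ be the number of times that the state of the origin
changes, and let $\tau$ be the supremum of these times, with $\tau=0$ if $R=0$.

\begin{theorem}
  \label{t:main}
  For the ARW and for the SSM, if $\zeta\leq\rho/2$, then
  \begin{equation}
    \P_\zeta[R>l]\leq C\exp\{-c\sqrt l\}\quad\text{for all $l\geq0$.}
  \end{equation}
  In particular, the system fixates almost surely.
\end{theorem}

\begin{theorem}
  \label{t:further}
  For the ARW and for the SSM, if $\zeta\leq\rho/2$, then
  \begin{equation}
    \label{e:time}
    \P_\zeta[\tau>t]\leq C\exp\{-c\,t^{1/(d+2)}\}\quad\text{for all $t\geq0$.}
  \end{equation}
  Moreover, for every box $B$ of side length $n$ and every $\varepsilon>0$,
  \begin{equation}
    \label{e:exit}
    \P_{\zeta,B}\big[\text{more than $n^{d-1+\varepsilon}$ particles exit $B$}\big]
    \leq Cn^{d-1}\exp\{-c\,n^{\varepsilon/2}\},
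  \end{equation}
  whether or not particles are removed when they exit.
\end{theorem}

\subsection{Diaconis-Fulton representation}
\label{ss:df}

We use the following version of the representation of \cite{DF}. Fix a finite set $V\subset\Z^d$ and a
configuration $\eta:\Z^d\to\N$ with finitely many particles. Each site $x$ has a stack of
\emph{arrows} $a(x,1),a(x,2),\ldots\in\Z^d$, and the $k$-th \emph{firing} of $x$ moves one particle
from $x$ to $a(x,k)$. An \emph{odometer} is a finitely supported function $u:\Z^d\to\N$. Once each
site $y$ has fired $u(y)$ times, the number of particles at $x$ is
\[
  h_u(x)=\eta(x)-u(x)+\#\{(y,k):1\leq k\leq u(y),\ a(y,k)=x\}.
\]

A \emph{capacity} is a function $s:\Z^d\times\N\to\N$. We think of $s(x,k)$ as the number of particles
that $x$ can hold after it has fired $k$ times. When the current odometer is $u$, it is \emph{legal}
to fire $x$ if $x\in V$ and $h_u(x)>s(x,u(x))$. An odometer $v$ is \emph{stabilizing} for $s$ if
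$h_v(x)\leq s(x,v(x))$ for all $x\in V$. The next lemma is the usual least action principle, compare
\cite[Lemma~1]{RS}.

\begin{lemma}
  \label{l:least}
  If $u$ is the odometer of a sequence of legal firings and $v$ is stabilizing, then $u\leq v$.
\end{lemma}

\begin{proof}
  Otherwise, consider the first firing that takes the odometer above $v$, say at $x$. Just before it,
  the odometer $f$ satisfies $f\leq v$ and $f(x)=v(x)$. Then
  $h_f(x)\leq h_v(x)\leq s(x,v(x))=s(x,f(x))$, so this firing is not legal.
\end{proof}

Our arrows will always be independent steps of a non-constant random walk. Almost surely, we can then
lead the particles out of $V$ one after another, and this produces an odometer that is stabilizing for
every capacity. By Lemma~\ref{l:least}, legal firing therefore comes to an end, and its final odometer
$u_s$ is \emph{the least stabilizing odometer for $s$}. It follows that $u_s$ increases with $V$, and
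that
\begin{equation}
  \label{e:monotone}
  s\geq s'\quad\text{implies}\quad u_s\leq u_{s'}.
\end{equation}

\section{Random walks among traps}
\label{s:traps}

In this section and the next we work with the following independent random variables.
\begin{itemize}
  \item The $\eta(x)$ are Poisson with means at most $\rho$, and only finitely many means are non-zero.
  \item The steps $a(x,k)-x$ have a common symmetric law, supported on $\{1\leq|z|\leq2\}$.
  \item The \emph{coins} $\sigma(x,k)$, for $x\in\Z^d$ and $k\geq0$, are Bernoulli$(p)$.
\end{itemize}
The coins form a capacity $\sigma$. We first study the \emph{frozen} capacity
$\bar\sigma(x,k)=\sigma(x,0)$, and we call $x$ a \emph{trap} if $\sigma(x,0)=1$.

Call two sites \emph{adjacent} if $|x-y|\leq2$. For an odometer $u$, let $K(u)$ be the connected
component of the origin in $\{x:u(x)>0\}$ for this adjacency. It is empty if $u(0)=0$.

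\begin{proposition}
  \label{p:traps}
  For every finite $V$ and every integer $n\geq1$, the odometer $u=u_{\bar\sigma}$ satisfies
  \begin{equation}
    \label{e:bounds}
    \P[\,|K(u)|\geq n\,]\leq e^{-\theta n}\qquad\text{and}\qquad
    \P[\,u(0)\geq16dn^2\,]\leq2e^{-\theta n}.
  \end{equation}
\end{proposition}

\begin{proof}
  Release the particles of $V$ one at a time. Say that a site of $V$ is \emph{discovered} by the first
  released particle that stands on it, starting points included. Each particle follows the arrows
  until it discovers a trap or leaves $V$, and then stops. In the end each trap of $V$ holds at most
  one particle and the rest of $V$ is empty. The odometer $v$ of this procedure is thus stabilizing
  for $\bar\sigma$, so $u\leq v$.

  The coin of a site is not looked at before the site is discovered. We may therefore give each
  particle $j$ its own infinite sequence of Bernoulli$(p)$ coins, and let it toss the next one at each
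  discovery to decide whether the site is a trap. If $G_j\geq1$ is the position of the first success
  in this sequence, then $j$ discovers at most $G_j$ sites. Let $W_x$ be the sum of the $G_j$ over the
  particles that start at $x\in V$. The variables $W_x$ are independent.

  Let $D\supseteq K(u)$ be the component of the origin in the set of discovered sites, and let
  $w=\sum_{x\in D}W_x$. Every particle that visits $D$ starts in $D$, so
  \begin{equation}
    \label{e:weight}
    \text{$D$ has at most $w$ sites and is visited by at most $w$ particles.}
  \end{equation}

  \emph{The size of the cluster.} Suppose that $w>0$. Starting from $x_0=0$, we can walk around a
  spanning tree of $D$ in fewer than $2|D|$ steps, each of length at most $2$. Let $x_1,\dots,x_k$ be
  the sites of $D$ with $W_x>0$, in the order in which we first meet them. Then
  $\sum_i|x_i-x_{i-1}|\leq4|D|\leq4w$, that is,
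  \[
    w\leq\sum_{i=1}^k\big(5W_{x_i}-|x_i-x_{i-1}|\big).
  \]
  We sum over all sequences of distinct sites of $V$ and use independence, to get
  \begin{equation}
    \label{e:peierls}
    \E[e^{\theta w};\,w>0]\leq\sum_{k\geq1}
    \Big(\max_{x\in V}\E[e^{5\theta W_x};\,W_x>0]\cdot\sum_{z\in\Z^d}e^{-\theta|z|}\Big)^k .
  \end{equation}
  Since $\E[e^{5\theta G_j}]=p/(e^{-p/2}-1+p)\leq2$, the maximum is at most
  $\sum_{m\geq1}(2\rho)^m/m!\leq4\rho$. The sum over $z$ is at most
  $(1+2/\theta)^d\leq(21/p)^d=1/(8\rho)$. Hence \eqref{e:peierls} is at most
  $\sum_{k\geq1}2^{-k}=1$, and
  \begin{equation}
    \label{e:wtail}
    \P[w\geq n]\leq e^{-\theta n}.
  \end{equation}
  Together with \eqref{e:weight}, this gives the first bound.

  \emph{The number of firings.} We may generate the paths from independent random walks
  $Y^1,Y^2,\dots$ started at the origin: the particle moved by the $i$-th firing of the origin follows
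  $Y^i$ until it stops or is back at the origin. Call $i$ \emph{long} if $Y^i$ reaches $\{|x|>2n\}$
  before returning to the origin. These events are independent, and each has probability at least
  $1/(8dn)$. Indeed, some fixed coordinate is positive after one step with probability at least
  $1/(2d)$. By optional stopping, it then exceeds $2n$ before becoming non-positive with probability
  at least $1/(2n+2)$.

  If $w\leq n$, then $D\subseteq\{|x|\leq2n\}$, so a particle that sets out on a long walk stops
  before it is back at the origin. By \eqref{e:weight}, at most $n$ of the indices $1,\dots,v(0)$ are
  then long. But the number of long indices among the first $16dn^2$ is binomial with mean at least
  $2n$. By \eqref{e:wtail} and Chernoff's bound,
  \[
    \P[v(0)\geq16dn^2]\leq e^{-\theta n}+e^{-n/4}\leq2e^{-\theta n}.\qedhere
  \]
\end{proof}

\section{Freezing}
\label{s:freezing}

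We now compare the coins that are tossed again after every firing with the frozen ones.

\begin{lemma}[Freezing Lemma]
  \label{l:freeze}
  The odometer $u_\sigma$ is stochastically dominated by $u_{\bar\sigma}$.
\end{lemma}

\begin{proof}
  Condition on $\eta$ and on the arrows. We freeze the sites of $V$ one after another, and it suffices
  to describe one step. So let $x\in V$, and let $s$ be a random capacity whose values $s(x,k)$,
  $k\geq0$, are i.i.d.\ Bernoulli$(p)$ and independent of its values at the other sites. Let $s^0$ and
  $s^1$ be obtained from $s$ by replacing $s(x,\cdot)$ with the constants $0$ and $1$ respectively. Put
  \[
    b=s\big(x,u_{s^1}(x)\big).
  \]
  The index $u_{s^1}(x)$ is a function of the values of $s$ at the other sites. So $b$ is
  Bernoulli$(p)$ and independent of those values, which means that $s^b$ has the law of $s$ with the
  site $x$ frozen. It remains to check that
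  \[
    u_s\leq u_{s^b}.
  \]
  If $b=0$, this is \eqref{e:monotone}. If $b=1$, then $s$ and $s^1$ agree at $(y,u_{s^1}(y))$ for
  every site $y$, including $x$. Hence $u_{s^1}$ is stabilizing for $s$, and $u_s\leq u_{s^1}$.
\end{proof}

Both events in \eqref{e:bounds} are increasing in $u$, so we obtain the following.

\begin{corollary}
  \label{c:coins}
  The bounds \eqref{e:bounds} hold for $u=u_\sigma$.
\end{corollary}

\section{The absorption phase}
\label{s:absorption}

We return to continuous time. Let $J(x)$ be the total number of jumps out of $x$ during the whole
evolution.

\begin{proposition}
  \label{p:activity}
  Consider either model under $\P_{\zeta,B}$, with $B$ finite and $\zeta\leq\rho/2$, with or without
  removal of the particles that exit $B$. For all $x\in\Z^d$ and $l,n\geq0$,
  \begin{gather}
    \label{e:J}
    \P_{\zeta,B}[J(x)>l]\leq Ce^{-c\sqrt l},\\
    \label{e:path}
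    \P_{\zeta,B}\big[\text{a nearest-neighbor path in $\{J>0\}$ joins $x$ to $\{y:|y-x|\geq n\}$}\big]
    \leq Ce^{-cn}.
  \end{gather}
\end{proposition}

\begin{proof}[Proof for the ARW]
  Translating $B$, we may take $x=0$. Give each site an i.i.d.\ stack of instructions, each of which
  is ``sleep'' with probability $p$ and otherwise a jump to a uniform neighbor. We obtain the ARW by
  letting each active particle execute, at rate $1+\lambda$, the next instruction of its site. A sleep
  instruction has no effect unless the particle is alone. Let $a(y,k)$ be the target of the $k$-th jump
  instruction at $y$. Let $\sigma(y,k)=1$ if the $(k+1)$-th jump instruction at $y$ comes immediately
  after a sleep instruction, and $\sigma(y,k)=0$ otherwise. These arrows and coins are as in
  Section~\ref{s:traps}.

  If $\sigma(y,k)=1$, then $y$ holds at least two particles just before its $(k+1)$-th jump: the
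  particle that executed the last sleep instruction either had company, or fell asleep and was woken
  by a newcomer. Therefore the jumps made up to any finite time form a legal sequence for $\sigma$, in
  every large enough $V$. If particles are removed, they form a legal sequence in $V=B$. In both cases
  $J$ is at most the increasing limit of $u_\sigma$ as $V\uparrow\Z^d$, and
  Corollary~\ref{c:coins} gives \eqref{e:J} and \eqref{e:path}.
\end{proof}

The proof for the SSM is in Section~\ref{s:ssm}. The rest of this section applies to both models.

\begin{proof}[Proof of Theorem~\ref{t:main}]
  Work first under $\P_{\zeta,B}$. If $J(0)$ is finite, the origin ends up with at most $C$ particles,
  so there are at most $J(0)+C$ arrivals at the origin. In the ARW, any two times at which a particle
  falls asleep there are separated by an arrival. Thus $R\leq3J(0)+C$, and \eqref{e:J} gives
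  $\P_{\zeta,B}[R>l]\leq Ce^{-c\sqrt l}$, uniformly in $B$. Apply \eqref{e:limit} to the event that
  there are more than $l$ changes by time $t$, and let $t\to\infty$. Fixation follows by translation
  invariance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:further}]
  Particles can exit $B$ only from its boundary sites, of which there are at most $2dn^{d-1}$. On the
  event in \eqref{e:exit}, one of these sites has $J(x)>n^\varepsilon/(2d)$. So \eqref{e:exit} follows
  from \eqref{e:J}.

  As before, it suffices to prove \eqref{e:time} under $\P_{\zeta,B}$, uniformly in $B$, and we may
  assume $t\geq1$. Let $T_x$ be the total time during which $x$ is unstable. An unstable site emits
  particles at rate at least one, so for $l\geq0$
  \[
    \P_{\zeta,B}[T_x>2l]\leq\P_{\zeta,B}[J(x)>l]+\P[\mathrm{Poisson}(2l)\leq l]\leq Ce^{-c\sqrt l}.
  \]
  Suppose that the origin changes at some time after $t$. A stable site can change only by receiving a
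  particle from an unstable neighbor. Start from that change and go backwards in time, staying at the
  current site as long as it is unstable and otherwise stepping to the neighbor that sent the particle.
  This keeps us on unstable sites all the way down to time zero, along a nearest-neighbor path that
  lies in $\{J>0\}$ from its first step on. Either this path leaves $\{|x|\leq n\}$, or
  $\sum_{|x|\leq n}T_x>t$. By \eqref{e:path}, applied at the neighbors of the origin,
  \[
    \P_{\zeta,B}[\tau>t]\leq Ce^{-cn}+Cn^d\exp\big\{-c\sqrt{t/n^d}\big\}.
  \]
  Now choose $n=\lceil t^{1/(d+2)}\rceil$.
\end{proof}

\section{The Stochastic Sandpile Model}
\label{s:ssm}

In the SSM, a lone particle can rest at a site that has fired a multiple of $\kappa$ times. A particle
that goes back and forth $\kappa-1$ times sees every residue modulo $\kappa$, and this will provide the
coins. We call $x$ \emph{even} or \emph{odd} according to the parity of $|x|$.

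\begin{proof}[Proof of Proposition~\ref{p:activity} for the SSM]
  Again take $x=0$. Use arrows that point to uniform neighbors, and regard a toppling as $\kappa$
  consecutive firings. These firings are legal for the capacity
  \[
    s(y,k)=(\kappa-1)\,\1\{\kappa\text{ divides }k\}.
  \]
  As for the ARW, it is therefore enough to prove \eqref{e:J} and \eqref{e:path} with $u_s$ in place of
  $J$, uniformly in $V$.

  \emph{Emptying the odd sites.} First move by one step every particle that starts on an odd site. This
  leaves a configuration $\eta'$ of independent Poisson variables, supported on the even sites, with
  means at most $2\zeta\leq\rho$. From now on we make only \emph{double moves}: we fire an even site,
  and then the odd site on which the particle has landed. We make a double move at an even site
  $y\in V$ whenever it holds more than
  \[
    s'(y,k)=\1\{\kappa\text{ divides }k\}
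  \]
  particles, where $k$ is the number of times it has fired so far.

  Each double move reads two arrows that have not been looked at. On the even sites, the procedure thus
  has the same law as legal firing for $s'$, started from $\eta'$, with a new family of independent
  arrows, each distributed as two steps of simple random walk. Call these \emph{double arrows}, and let
  $u'$ be the final odometer of this second system. In particular our procedure terminates. At that
  point the odd sites are empty, and since $s'\leq s$, its odometer is stabilizing for $s$. Hence
  \begin{equation}
    \label{e:double}
    \text{on the even sites, $u_s$ is stochastically dominated by $u'$.}
  \end{equation}

  \emph{Turning loops into coins.} A double arrow is a \emph{loop}, pointing to its own site, with
  probability $1/(2d)$. Call the other double arrows \emph{proper}. Let $\sigma(y,k)=1$ if the
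  $(k+1)$-th proper arrow at $y$ comes immediately after at least $\kappa-1$ consecutive loops, and
  $\sigma(y,k)=0$ otherwise. This has probability $(2d)^{1-\kappa}=p$. The configuration $\eta'$, the
  proper arrows and these coins are as in Section~\ref{s:traps}, so their odometer $u=u_\sigma$
  satisfies \eqref{e:bounds}.

  Let $v(y)$ be the position of the $u(y)$-th proper arrow in the stack of double arrows at $y$, with
  $v(y)=0$ if $u(y)=0$. If $\sigma(y,u(y))=1$, round $v(y)$ up to a multiple of $\kappa$, which adds
  only loops. Then $v$ leaves the same configuration as $u$. In it, every occupied site $y\in V$ holds
  one particle and has $\sigma(y,u(y))=1$, so that $\kappa$ divides $v(y)$. Thus $v$ is stabilizing for
  $s'$, and $u'\leq v$.

  It follows that $\{u'>0\}\subseteq\{u>0\}$. The even sites of a nearest-neighbor path from the origin
  to distance $n$ form a connected set of at least $n/2$ sites, for the adjacency of
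  Section~\ref{s:traps}. So \eqref{e:double} and the first bound in \eqref{e:bounds} give
  \eqref{e:path}.

  Finally, if $u'(0)\geq l$ for an integer $l$, then at most $u(0)$ of the first $l$ double arrows at
  the origin are proper. Each of them is proper with probability at least $1/2$, so by Hoeffding's
  inequality
  \[
    \P[u'(0)\geq l]\leq\P[u(0)>l/4]+e^{-l/8}.
  \]
  Together with \eqref{e:double} and the second bound in \eqref{e:bounds}, this gives \eqref{e:J}.
\end{proof}

\end{document}
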